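\documentclass[eqsecnum,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The minimal path and diffusion on swollen randomly branched polymers\\
to 3-loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffusion and conduction on a large swollen randomly branched polymer are
governed by its mass dimension and by the fractal dimension $d_{\min}$ of its
minimal path. The latter is known to second order in $\varepsilon=8-d$. We
calculate the third order. We show that, at every order, the dynamical
renormalization follows from the static one when each contribution is
weighted with the size of a cut through its diagram. The two sides of the cut
are Yang-Lee amplitudes in $d-2$ dimensions. We evaluate all 3-loop cuts in
closed form. Their unweighted sum reproduces the known 3-loop Yang-Lee
anomalous dimension, which checks the calculation.
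\end{abstract}

\maketitle

\section{Introduction}

Random walks on lattice animals were taken up in the early 1980s as a
companion problem to diffusion on percolation clusters~\cite{Wilke,Havlin}.
Large animals share their statistics with lattice trees and with randomly
branched polymers (RBPs) in a good solvent~\cite{LI,PS}. On a tree, any two
points are joined by exactly one path. The fractal dimension $d_{\min}$ of
this path and the mass dimension $d_f$ therefore fix the walk dimension
$d_w$~\cite{Havlin}, the exponent $\rho$ with which path lengths grow with the
polymer mass~\cite{JM,RE}, and the spectral dimension $d_s$:
\begin{equation}
d_w=d_f+d_{\min}\,,\qquad \rho=d_{\min}/d_f\,,\qquad d_s=2/(1+\rho)\,.
\label{rel}
\end{equation}

Much more is known about $d_f$ than about $d_{\min}$. Dimensional
reduction~\cite{PS,BI} relates $d_f$ to the Yang-Lee edge in $d-2$ dimensions,
whose exponents have been calculated to three~\cite{AKM}, four~\cite{Gracey},
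five~\cite{BGKS} and six loops~\cite{Schnetz}. No such relation is available
for $d_{\min}$. Janssen obtained it to 1-loop order~\cite{J85}. Janssen and
Stenull~\cite{JS}, who named the problem the \emph{monkey on a tree}, reached
2-loop order and pointed out that identities between Feynman integrals in $d$
and $d-2$ dimensions might lead further. To our knowledge, their result has
not been improved since. The recent 3-loop dynamic exponent of the pure
Yang-Lee edge~\cite{ADEK} belongs to a different universality class, since the
RBP problem has quenched noise.

Here we derive the next order for the swollen phase. With $\varepsilon=8-d$
and $\zeta_3=\zeta(3)$, the result is
\begin{equation}
d_{\min}=2-\frac{\varepsilon}{9}-\frac{35}{1458}\,\varepsilon^2
+\Big(\frac{32\,\zeta_3}{1215}-\frac{2771}{2361960}\Big)\varepsilon^3
+O(\varepsilon^4)\,.
\label{main}
\end{equation}
The calculation rests on a rule, valid to all orders, that expresses
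$d_{\min}$ through cuts of static diagrams. This rule leaves few enough
integrals that we can give each of them explicitly.

\section{Model and field theoretic approach}

We first recall what we need from Ref.~\cite{JS}. Then we convert the path that
carries the frequency through a diagram into a cut across that diagram, and we
renormalize the cuts.

\subsection{Field theoretic functional}

Swollen RBPs are described by the response functional~\cite{J85,JS}
\begin{equation}
\mathcal J=\int d^dr\,\Big\{\lambda\int dt\,\tilde s
\Big(\lambda^{-1}\partial_t+\tau-\nabla^2-\frac g2 s\Big)s
+\tilde\varphi^2+h\tilde\varphi\Big\},
\qquad \tilde\varphi=\lambda\int dt\,\tilde s\,,
\end{equation}
and $d_{\min}$ is its dynamical exponent $z$. We work at the critical point,
with $\tau=0$ and no tadpoles, in dimensional regularization with minimal
subtraction. The diagrams consist of cubic vertices, response lines
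$1/(\Omega+p^2)$ with $\Omega=i\omega/\lambda$, and static correlators
$-2/p^4$. We set the renormalization scale $\mu$ to one and write
\begin{equation}
\delta=\frac\varepsilon2\,,\qquad
\int_p=\frac{\Gamma(1-\delta)}{\pi^{d/2}}\int d^dp\,,\qquad
a=\frac{2g^2}{(4\pi)^{d/2}\,\Gamma(1-\delta)}\,.
\end{equation}
In the Wilson functions, $a=2u$ with $u$ the coupling of Ref.~\cite{JS}.
Integrals in $D=d-2$ dimensions carry $\pi^{D/2}$ in place of $\pi^{d/2}$.

Bare quantities are marked by a ring. The renormalizations are
$\mathring s=Z^{1/2}s$, $\mathring{\tilde s}=Z_\lambda Z^{1/2}\tilde s$,
$\mathring\lambda=Z_\lambda^{-1}\lambda$,
$\mathring\tau=Z^{-1}Z_\tau\tau$ and $\mathring a=Z_a a$ with
$Z_a=Z_\tau^2Z^{-3}$. Let $\gamma$ and $\gamma_\lambda$ be the derivatives of
$\ln Z$ and $\ln Z_\lambda$ with respect to $\ln\mu$ at fixed bare parameters.
At the fixed point $a_*$,
\begin{equation}
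\eta=\gamma(a_*)\,,\qquad d_f=(d-\eta)/2\,,\qquad
d_{\min}=z=2+\gamma_\lambda(a_*)\,.
\label{exps}
\end{equation}

\subsection{Diagrammatics: from paths to cuts}

In a self-energy diagram the response lines form a spanning tree, directed
towards the outgoing leg. The external frequency flows only along the path in
this tree that joins the two legs~\cite{JS}. The diagrams are thus the pairs
$(\mathcal G,T)$, where $\mathcal G$ is a one-particle irreducible (1PI)
self-energy graph of $\phi^3$ theory and $T$ is a spanning tree of
$\mathcal G$. If $\mathcal G$ has $L$ loops and symmetry number
$|\mathrm{Aut}\,\mathcal G|$, each $T$ has the weight
$W_{\mathcal G}=(-\mathring a)^L/|\mathrm{Aut}\,\mathcal G|$. The bare vertex
function, divided by $\lambda$, is
\begin{equation}
\Gamma(q,\Omega)=\Omega+q^2-\sum_{\mathcal G}W_{\mathcal G}\sum_T\int
\prod_{l\in\text{path}}\frac1{\Omega+p_l^2}
\prod_{l\in T\setminus\text{path}}\frac1{p_l^2}
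\prod_{l\notin T}\frac1{p_l^4}\,.
\label{Gamma}
\end{equation}

For a set $H$ of lines, let $I(\mathcal G;H)$ be the $d$-dimensional integral
with $1/p_l^2$ on the lines of $H$ and $1/p_l^4$ on all other lines. In
Schwinger parameters,
\begin{equation}
I(\mathcal G;H)=\Gamma(1-\delta)^L\int\prod_l ds_l\,
\Big(\prod_{l\notin H}s_l\Big)\,
\frac{\exp(-q^2\mathcal Q/\mathcal P)}{\mathcal P^{d/2}}\,,\qquad
\mathcal P=\sum_T\prod_{l\notin T}s_l\,,\quad
\mathcal Q=\sum_F\prod_{l\notin F}s_l\,.
\end{equation}
Here $F$ runs over the spanning forests of two trees that separate the two
external vertices. Summing over $H=T$ or $H=F$ gives the two identities of
Appendix~C of Ref.~\cite{JS},
\begin{equation}
\sum_T I(\mathcal G;T)=I_D(\mathcal G)\,,\qquad
\sum_F I(\mathcal G;F)=-\partial_{q^2}I_D(\mathcal G)\,,
\label{dimred}
\end{equation}
where $I_D$ is the ordinary $\phi^3$ integral in $D$ dimensions. The first
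identity holds for any connected graph, with both sides read as functions of
the scalar products of the external momenta.

We call the set of lines joining the two trees of $F$ its \emph{cut}, and we
define
\begin{equation}
B_k(q)=\sum_{\mathcal G}W_{\mathcal G}
\sum_{F\text{ with $k$ cut lines}}I(\mathcal G;F)\,.
\end{equation}
At $L$ loops, $2\le k\le L+1$. Now differentiate Eq.~(\ref{Gamma}) with respect
to $\Omega$ at $\Omega=0$. This squares the propagator of one line $l$ of the
path and produces $I(\mathcal G;T\setminus l)$. The set $T\setminus l$ is a
separating forest, and $l$ lies in its cut. Conversely, adding any cut line to
a separating forest gives a spanning tree whose path contains that line. Each
forest therefore occurs once for every line of its cut. Together with
Eq.~(\ref{dimred}), we have at $\Omega=0$
\begin{equation}
\partial_{q^2}\Gamma=1+\sum_kB_k\,,\qquad
\partial_\Omega\Gamma=1+\sum_k k\,B_k\,.
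\label{cutrule}
\end{equation}

At a fixed cut, the sum over $F$ factorizes into sums over the spanning trees
of its two sides. The first identity in Eq.~(\ref{dimred}) applies to each
side, and hence
\begin{equation}
B_k=\frac{(-\mathring a)^{k-1}}{k!}\int_{p_1\ldots p_{k-1}}
\frac{A_k(p_1,\ldots,p_k)^2}{p_1^4\cdots p_k^4}\,,\qquad \sum_ip_i=q\,.
\label{fact}
\end{equation}
The amplitude $A_k$ is the connected $(k+1)$-point function of the
$D$-dimensional Yang-Lee theory, with unit vertices and a factor
$-\mathring a$ per loop. Its leg $q$ is fully amputated, because $\mathcal G$
is 1PI. From its other $k$ legs only the free propagators are removed.

\subsection{Renormalization of the cuts}

To renormalize the $B_k$ separately, we give them a generating function. Take
two copies of the static theory, obtained from $\mathcal J$ by
$s\to\varphi$ with closed loops of response lines omitted. Couple them by the
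term $2x\,\tilde\varphi_1\tilde\varphi_2$. This is the RBP analogue of the
two-species models used for linear polymers~\cite{JLB}. In a diagram with
external legs $\tilde\varphi_1$ and $\tilde\varphi_2$, the response lines form
a forest $F$, and every line of its cut carries a factor $\mathring x$. The
corresponding bare vertex function is thus
$2[\mathring x+\sum_k\mathring x^kB_k]$.

In $d=8$, a subdiagram with $\tilde n$ legs $\tilde\varphi$ and $n$ legs
$\varphi$ has degree of divergence $8-4\tilde n-2n$. If it contains vertices of
both copies, then $\tilde n\ge2$. The only new divergence is therefore that of
the $\tilde\varphi_1\tilde\varphi_2$ vertex, and it is logarithmic. Let
$\mathcal C_k(a)$ be the overall counter-term of $B_k$, that is, its pole part
after all subdivergences have been subtracted. Then
\begin{equation}
Z\Big[\mathring x+\sum_k\mathring x^kB_k\Big]\ \text{ is finite for }\
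Z\mathring x=x-\sum_k\mathcal C_kx^k\,.
\label{xren}
\end{equation}
By Eq.~(\ref{cutrule}), $Z[1+\sum_kB_k]$ is finite. Since minimal
counter-terms are unique, $x=1$ implies $\mathring x=1$, so that
$Z=1-\sum_k\mathcal C_k$. Differentiating Eq.~(\ref{xren}) at $x=1$ shows that
$(1-\sum_kk\,\mathcal C_k)\,\partial_\Omega\Gamma$ is finite. By the same
uniqueness, $ZZ_\lambda=1-\sum_kk\,\mathcal C_k$.

Wilson functions are determined by simple poles. Setting
$c_k=a\,\partial_a\mathrm{Res}_{\varepsilon=0}\,\mathcal C_k$, we arrive at the
cut rule
\begin{equation}
\gamma=\sum_{k\ge2}c_k\,,\qquad \gamma_\lambda=\sum_{k\ge2}(k-1)\,c_k\,,
\label{rule}
\end{equation}
which holds to all orders.

Equation~(\ref{xren}) also gives the flow
$\mu\partial_\mu x=\gamma x-\sum_kc_kx^k$. Its slope at $x=1$ is
$-\gamma_\lambda$. Since $\tilde\varphi$ is the monomer density, $x$ is the
ratio of the mutual repulsion of two polymer species to their self-repulsion.
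Thus $2-d_{\min}$ is, to all orders, the correction exponent with which a
difference between the two repulsions dies out at large scales.

\section{The swollen RBP}

To 3-loop order we need $c_2$, $c_3$ and $c_4$. We calculate all three, so
that the first relation in Eq.~(\ref{rule}) remains available as a check.

\subsection{Static results and counter-terms}

In our normalization, the Yang-Lee Wilson functions are~\cite{AKM,Gracey}
\begin{align}
\gamma&=-\frac a6+\frac{13}{216}a^2
+\Big(\frac{\zeta_3}{12}-\frac{5195}{31104}\Big)a^3+O(a^4)\,,\label{gam}\\
\beta=\mu\partial_\mu a&=-\varepsilon a+\frac32a^2-\frac{125}{72}a^3
+\Big(\frac{5\zeta_3}4+\frac{33085}{10368}\Big)a^4+O(a^5)\,.\label{beta}
\end{align}
To 2-loop order they correspond to
\begin{equation}
Z=1+\frac a{12\delta}+\Big(\frac5{144\delta^2}-\frac{13}{864\delta}\Big)a^2,
\qquad
Z_a=1+\frac{3a}{4\delta}+\Big(\frac9{16\delta^2}-\frac{125}{288\delta}\Big)a^2.
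\label{Zs}
\end{equation}

As in Ref.~\cite{JS}, a \emph{frame} is the momentum integral of a diagram
without its prefactors. The \emph{index} of a line is the power of $1/p^2$
that it carries. The counter-term of a logarithmically divergent frame does
not depend on the infrared regularization~\cite{Vlad}. We therefore set $q=0$,
choose a line that belongs to no divergent proper subdiagram, and restrict its
momentum to $|p|>1$. This last integration is
\begin{equation}
\int_{|p|>1}(p^2)^{-4-n\delta}=\frac{w}{(n+1)\delta}\,,\qquad
6w=\frac6{(1-\delta)(2-\delta)(3-\delta)}
=1+\frac{11}6\delta+\frac{85}{36}\delta^2+\ldots
\label{last}
\end{equation}

For a 3-loop frame, write the result of the other two integrations, with all
their divergences subtracted, as $\sum_{n=0}^2J_n\,(p^2)^{-4-n\delta}$. Here
$J_2$ is the unsubtracted integral, $J_1$ collects the terms with one 1-loop
counter-term, and $J_0$ consists of pure poles. We define the \emph{value} of
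the frame as
\begin{equation}
\Pi=\text{coefficient of $\delta^0$ in }\
6w\,\big(J_2+\tfrac32J_1+3J_0\big)\,.
\label{Pi}
\end{equation}
By Eq.~(\ref{last}), the frame contributes $-\Pi a^3/3$ to $c_k$. If it has no
subdivergence, $\Pi$ is simply $J_2$ in $d=8$. Below, symbols for 3-loop frames
stand for their values. We abbreviate $P_i=p_i^2$ and $P_{ij}=(p_i+p_j)^2$.

\subsection{Cuts with two lines}

Let $p^2E(p)$ be the bare Yang-Lee 2-point vertex function, and let $V(p)$ be
its derivative with respect to the bare mass at the critical point. Then $V$ is
the 3-point vertex with one vanishing momentum, and $A_2=V/E^2$ at $q=0$. With
$y=\mathring a\,(p^2)^{-\delta}$, Appendix~\ref{app:two} gives
\begin{align}
E&=1-\frac{y}{12\delta}\Big(1+\frac83\delta+\frac{52}9\delta^2\Big)
+\frac{y^2}{144\delta^2}\Big(5+\frac{173}6\delta+\frac{3869}{36}\delta^2\Big),
\label{E}\\
V&=1-\frac{y}{2\delta}\big(1+2\delta+4\delta^2\big)
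+\frac{y^2}{144\delta^2}\Big[45+\frac{429}2\delta
+\Big(\frac{3083}4-72\zeta_3\Big)\delta^2\Big].
\label{V}
\end{align}
Hence $V^2E^{-4}=1+f_1y+f_2y^2$ with
\begin{equation}
f_1=-\frac1\delta\Big(\frac23+\frac{10}9\delta+\frac{56}{27}\delta^2\Big),\qquad
f_2=\frac1{144\delta^2}\Big[68+287\delta
+\Big(\frac{18089}{18}-144\zeta_3\Big)\delta^2\Big].
\end{equation}

A proper subdiagram that straddles the cut would have to contain both cut lines
and have only two external legs, which is impossible in a 1PI graph. All
subdivergences thus lie inside the amplitudes. Subtracting them replaces
$\mathring aA_2^2$ by
$a(Z_\tau V)^2(ZE)^{-4}=Z^{-1}\mathring aV^2E^{-4}$. By Eqs.~(\ref{fact}),
(\ref{Zs}) and (\ref{last}), $\mathcal C_2$ is the pole part of
\begin{align}
&-\frac w{2\delta}\,Z^{-1}\Big(\mathring a+\frac{f_1}2\mathring a^2
+\frac{f_2}3\mathring a^3\Big)\nonumber\\
&\quad=-\frac w{2\delta}\Big\{a
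+\Big(\frac1{3\delta}-\frac59-\frac{28}{27}\delta\Big)a^2
+\Big[68-234\delta+\Big(\frac{6665}{18}-144\zeta_3\Big)\delta^2\Big]
\frac{a^3}{432\delta^2}\Big\}.
\end{align}
The residue in $\varepsilon$ is twice the residue in $\delta$, and so
\begin{equation}
c_2=-\frac a6-\frac{a^2}{54}
+\Big(\frac{\zeta_3}6-\frac{611}{5184}\Big)a^3+O(a^4)\,.
\label{c2}
\end{equation}

\subsection{Cuts with four lines}

Two families of frames occur in the remaining cuts. The \emph{sunset frames}
are
\begin{equation}
S_\iota(n_1n_2n_3):\quad
\int\frac{\iota(p_1)}{P_1^{n_1}P_2^{n_2}P_3^{n_3}}\,,\qquad p_1+p_2+p_3=0\,,
\end{equation}
with a 1-loop insertion $\iota$ on the first line. The \emph{wheel frames} are
\begin{equation}
(\alpha_1\alpha_2\alpha_3|\beta_1\beta_2\beta_3):\quad
\int\prod_{i=1}^3\frac1{|k_{i-1}-k_i|^{2\alpha_i}\,|k_i|^{2\beta_i}}\,,
\qquad k_0\equiv k_3\,,
\end{equation}
with rim indices $\alpha_i$ and spoke indices $\beta_i$. They are evaluated in
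Appendices~\ref{app:sun} and \ref{app:wheel}.

Cuts with four lines first appear at 3 loops and involve only the tree-level
amplitude. At $q=0$, its 15 trees add up to
\begin{equation}
A_4=\sum_{ij=12,\,13,\,23}\frac1{P_{ij}}
\Big(\frac1{P_{ij}}+\sum_{l=1}^4\frac1{P_l}\Big).
\end{equation}
In $A_4^2$ there are three equal products of a channel $ij$ with itself, each
of value $X_1$, and six equal products of different channels, each of value
$X_2$. The total is $\Pi_4=(3X_1+6X_2)/4!$.

Within a single channel, the pairs $(p_1,p_2)$ and $(p_3,p_4)$ form bubbles
$G(n,n')$, defined in Eq.~(\ref{G}). Let $\iota=G$ denote the bubble with
indices $(2,2)$. The 25 terms group into
\begin{align}
X_1&=S_G(422)+8S_G(332)+4S_G(242)+4S_G(233)+8\,G(2,3)^2\big|_{d=8}\nonumber\\
&=-\frac{37}{1296}-\frac1{12}+\frac{13}{162}-\frac18+\frac12
=\frac{445}{1296}\,.
\end{align}
For the channels $12$ and $23$ we take $k_1=p_2+p_3$, $k_2=p_3$ and
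$k_3=-p_4$. The rim is then $(P_1,P_2,P_{12})$ and the spokes are
$(P_{23},P_3,P_4)$. Up to the symmetries of the tetrahedron, the 25 terms are
\begin{align}
X_2&=(222|222)+8\,(322|122)+8\,(331|122)+4\,(321|132)+4\,(421|122)\nonumber\\
&=\frac{6\zeta_3-7}{10}+\frac{19-12\zeta_3}{15}+\frac{24\zeta_3-23}{15}
+\frac{19-12\zeta_3}{30}+\Big(\frac{133}{360}-\frac{2\zeta_3}5\Big)
=\frac{3\zeta_3}5+\frac{13}{360}\,.
\end{align}
Therefore
\begin{equation}
c_4=-\frac{\Pi_4}3a^3
=-\Big(\frac{\zeta_3}{20}+\frac{2693}{155520}\Big)a^3+O(a^4)\,.
\label{c4}
\end{equation}

\subsection{Cuts with three lines}

At $q=0$ and to 1-loop order,
\begin{equation}
A_3=\Sigma-\mathring a\Big[\Sigma\sum_i\sigma(p_i)
+\sum_i\frac{\sigma(p_i)+v(p_i)}{P_i}+\Sigma\,\Delta+\Box\Big],\qquad
\Sigma=\sum_{i=1}^3\frac1{P_i}\,.
\label{A3}
\end{equation}
Here $\sigma(p)=-\frac12b\,(p^2)^{-\delta}$ is the self-energy insertion and
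$v(p)=(3-2\delta)b\,(p^2)^{-\delta}$ is the correction to the vertex at the
leg $q$, with $b$ given in Eq.~(\ref{bb}). Further, $\Delta$ is the triangle
with legs $p_1,p_2,p_3$, and $\Box$ is the sum of the three boxes. By
Eq.~(\ref{dimred}), $\Delta$ is the sum of the $d$-dimensional triangles whose
indices are the permutations of $211$. Likewise, $\Box$ is twice the sum over
the permutations of $311$ and of $221$.

At 2 loops, $\Sigma^2/3!$ gives the sunset integrals with indices $422$ and
$332$ and weights $1/2$ and $1$. Their counter-terms have the residues $-1/216$
and $1/24$ in $\varepsilon$ (Appendix~A of Ref.~\cite{JS}). They contribute
$17a^2/216$ to $c_3$.

At 3 loops, the cross term in $A_3^2/3!$ has the prefactor $1/3$, which cancels
against the symmetry among the three cut lines. We find
$\Pi_3=\Pi_S+\Pi_{422}+2\Pi_{332}+\Pi_\Box$ with
\begin{align}
\Pi_S&=2S_\sigma(422)+S_v(422)+2S_\sigma(242)+6S_\sigma(332)+2S_v(332)
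+2S_\sigma(233)=-\frac{217}{1296}\,,\\
\Pi_{422}&=\sum_{\beta\sim211}(422|\beta)=\frac{\zeta_3}{10}-\frac{287}{2160}\,,
\label{P422}\\
\Pi_{332}&=\sum_{\beta\sim211}(332|\beta)=\frac{67}{480}-\frac{\zeta_3}5\,,
\label{P332}\\
\Pi_\Box&=2\sum_{\beta\sim311,\,221}(322|\beta)=\frac{2\zeta_3}5+\frac7{60}\,.
\label{Pbox}
\end{align}
The sums run over the distinct permutations of the listed indices. Thus
$\Pi_3=\zeta_3/10+619/6480$, and
\begin{equation}
c_3=\frac{17}{216}a^2-\Big(\frac{\zeta_3}{30}+\frac{619}{19440}\Big)a^3
+O(a^4)\,.
\label{c3}
\end{equation}

\subsection{Calculation of the dynamical scaling exponent}

We first test Eqs.~(\ref{c2}), (\ref{c4}) and (\ref{c3}) against the static
relation in Eq.~(\ref{rule}). The 2-loop terms add up to $13/216$, and the
3-loop terms add up to
\begin{equation}
\Big(\frac16-\frac1{30}-\frac1{20}\Big)\zeta_3
-\frac{18330+4952+2693}{155520}=\frac{\zeta_3}{12}-\frac{5195}{31104}\,.
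\end{equation}
This is the known coefficient in Eq.~(\ref{gam}). We have not used it as an
input, and every frame that we evaluated enters the test.

The weighted sum in Eq.~(\ref{rule}) is
\begin{equation}
\gamma_\lambda=c_2+2c_3+3c_4=-\frac a6+\frac5{36}a^2
-\Big(\frac{\zeta_3}{20}+\frac{36313}{155520}\Big)a^3+O(a^4)\,.
\end{equation}
Its first two terms agree with Ref.~\cite{JS}, and the third is new. The zero
of Eq.~(\ref{beta}) lies at
\begin{equation}
a_*=\frac23\varepsilon+\frac{125}{243}\varepsilon^2
+\Big(\frac{25745}{157464}-\frac{20\zeta_3}{81}\Big)\varepsilon^3
+O(\varepsilon^4)\,.
\end{equation}
Inserting it into Eq.~(\ref{exps}) yields our main result, Eq.~(\ref{main}),
whose $\varepsilon^3$ coefficient is $0.030486$. From
$\eta=-\frac19\varepsilon-\frac{43}{729}\varepsilon^2
+(\frac{16}{243}\zeta_3-\frac{8375}{236196})\varepsilon^3$ and Eq.~(\ref{rel})
we also obtain
\begin{align}
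d_w&=6-\frac59\varepsilon+\frac4{729}\varepsilon^2
+\Big(\frac{4888}{295245}-\frac{8\zeta_3}{1215}\Big)\varepsilon^3
+O(\varepsilon^4)\,,\\
\rho&=\frac12+\frac\varepsilon{36}-\frac{77}{11664}\varepsilon^2
+\Big(\frac{13\zeta_3}{1215}-\frac{65147}{18895680}\Big)\varepsilon^3
+O(\varepsilon^4)\,.
\end{align}

The new term has the opposite sign to the 2-loop term, which changes how the
series extrapolates. The $[1/1]$ Pad\'e approximant of the 2-loop series has a
pole at $\varepsilon\approx4.6$. The $[2/1]$ approximant of Eq.~(\ref{main})
has no pole at positive $\varepsilon$, and it gives $1.10$ in $d=1$, where the
exact value is $1$.

For numerical estimates we impose this exact value, following Ref.~\cite{JS}.
We write $d_{\min}\approx2-\varepsilon R/9$ and use the two rational functions
\begin{equation}
R_1=\frac{1+1.63896\,\varepsilon+0.03304\,\varepsilon^2}
{1+1.42291\,\varepsilon}\,,\qquad
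R_2=\frac{1+1.59911\,\varepsilon}
{1+1.38306\,\varepsilon-0.02444\,\varepsilon^2}\,.
\end{equation}
Table~\ref{tab:exp} lists the results. The two approximants differ from each
other by at most $0.002$, and from the constrained 2-loop estimates by at most
$0.005$. These differences indicate stability, but they are not error bounds.

\begin{table}[h]
\caption{Rational-approximation estimates for swollen RBPs. The rows for $d_w$
and $\rho$ use the mean of the two 3-loop estimates and the values of $d_f$
from Ref.~\cite{JS}. The simulation results are those of Ref.~\cite{Havlin} as
quoted in Ref.~\cite{JS}.}
\label{tab:exp}
\begin{tabular}{l|cccccc}\hline\hline
$d$ & 2 & 3 & 4 & 5 & 6 & 7\\\hline
$d_{\min}$, 2 loops~\cite{JS} & 1.158 & 1.313 & 1.464 & 1.610 & 1.750 & 1.881\\
$d_{\min}$, 3 loops, $R_1$ & 1.160 & 1.314 & 1.463 & 1.607 & 1.745 & 1.877\\
$d_{\min}$, 3 loops, $R_2$ & 1.161 & 1.316 & 1.465 & 1.608 & 1.746 & 1.878\\
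$d_{\min}$, simulation & 1.17(8) & 1.36(10) & 1.49(12) & & & \\\hline
$d_w$ & 2.716 & 3.315 & 3.864 & 4.393 & 4.919 & 5.452\\
$d_w$, simulation & 2.78(8) & 3.37(10) & 3.89(12) & & & \\\hline
$\rho$ & 0.746 & 0.657 & 0.610 & 0.577 & 0.550 & 0.525\\\hline\hline
\end{tabular}
\end{table}

\section{Concluding remarks}

We have extended the $\varepsilon$-expansion of the minimal path dimension of
swollen RBPs from two loops to three. The same order follows for the
resistance, walk and spectral dimensions. The derivation is perturbative and
relies on the field theory of Refs.~\cite{J85,JS}. We have not treated the
collapse transition.

Although the dynamical functional has no supersymmetry, dimensional reduction
still applies on each side of a cut. This is what made the calculation short.
The cut rule, Eq.~(\ref{rule}), is equally valid at 4 loops, where the known
Yang-Lee result would again provide a check. Finally, the identification of
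$2-d_{\min}$ with the correction exponent of a two-species mixture offers a way
to measure $d_{\min}$ without tracing any path.

\appendix

\section{Massless 1- and 2-loop integrals}
\label{app:two}

At unit external momentum, the bubble with indices $\alpha,\beta$ in dimension
$n$ is
\begin{equation}
G_n(\alpha,\beta)=\Gamma(1-\delta)\,
\frac{\Gamma(n/2-\alpha)\,\Gamma(n/2-\beta)\,\Gamma(\alpha+\beta-n/2)}
{\Gamma(\alpha)\,\Gamma(\beta)\,\Gamma(n-\alpha-\beta)}\,.
\label{G}
\end{equation}
We write $G$ for $G_d$. Every bubble that we need is a rational multiple of
$b=-G_D(1,1)$ or $\bar b=-G_D(1,1+\delta)$. Up to relative order $\delta^4$,
\begin{equation}
b=\frac{1-2\zeta_3\delta^3}{2\delta(1-2\delta)(3-2\delta)}\,,\qquad
\bar b=\frac{1-8\zeta_3\delta^3}{6\delta(1-3\delta)(2-3\delta)}\,.
\label{bb}
\end{equation}

The kite integral at $p^2=1$,
\begin{equation}
K_{n_1\ldots n_5}=\int_{k,l}
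\frac1{k^{2n_1}(k-p)^{2n_2}(l-p)^{2n_3}\,l^{2n_4}(k-l)^{2n_5}}\,,
\end{equation}
obeys the triangle rule~\cite{CT}
\begin{equation}
(n-n_1-n_2-2n_5)K=\big[n_1\mathbf 1^+(\mathbf 5^--\mathbf 4^-)
+n_2\mathbf 2^+(\mathbf 5^--\mathbf 3^-)\big]K\,.
\label{tri}
\end{equation}
The operator $\mathbf i^\pm$ shifts $n_i$ by $\pm1$. A kite with a vanishing
index is a product of two bubbles.

\subsection{Dimension $D=6-2\delta$}

Equation~(\ref{G}) gives
\begin{equation}
G_D(2,1)=(3-2\delta)b,\quad G_D(2,\delta)=-2\delta\bar b,\quad
G_D(2,1+\delta)=3(1-2\delta)\bar b,\quad
G_D(1,2+\delta)=3\,\frac{1-\delta}{1+\delta}\,\bar b.
\end{equation}
Applying Eq.~(\ref{tri}) to $K_{11111}$, $K_{11121}=K_{21111}$ and $K_{11112}$
yields
\begin{align}
K_{11111}&=-\frac b{1-\delta}\big[(3-2\delta)b+2\delta\bar b\big]
=-\frac1{12\delta^2}\Big(1+6\delta+\frac{47}2\delta^2+\ldots\Big),\\
K_{21111}&=b\big[2(3-2\delta)b-3(1-2\delta)\bar b\big]
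=\frac1{8\delta^2}\Big(1+\frac92\delta+\frac{55}4\delta^2+\ldots\Big),\\
K_{11112}&=-\frac b\delta\big[2(3-2\delta)b-6(1-2\delta)(2-\delta)\bar b\big]
=\frac1{4\delta}+\frac{47}{24}-\zeta_3+\ldots
\end{align}
The self-energy graphs are the bubble, the nested bubble and the kite. Each has
symmetry number 2. Raising the index of one line in all possible ways produces
$V$. Thus
\begin{align}
E&=1-\tfrac12b\,y-\tfrac12\big(b\bar b+K_{11111}\big)y^2,\\
V&=1-(3-2\delta)b\,y+\frac12\Big\{\Big[\frac{12(1-\delta)^2}{1+\delta}
-3(1-2\delta)\Big]b\bar b+4K_{21111}+K_{11112}\Big\}y^2.
\end{align}
Expansion in $\delta$ gives Eqs.~(\ref{E}) and (\ref{V}).

\subsection{Dimension $d=8-2\delta$}

Here the bubbles are
\begin{align}
&G(1,1)=\frac b{2(5-2\delta)},\quad G(1,2)=-\frac b2,\quad
G(2,2)=(1-\delta)b,\quad
G(2,3)=\frac{G(3,3)}{1+\delta}=\frac\delta2(3-2\delta)b,\nonumber\\
&G(1,4)=-\tfrac16(2-\delta)(3-2\delta)b,\qquad
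G(2,4)=-\tfrac13(1-\delta^2)(3-2\delta)b,\\
&G(2,2+\delta)=\frac{1-2\delta}{1+\delta}\,\bar b,\quad
G(3,1+\delta)=(1-2\delta)\bar b,\quad
G(4,\delta)=-\tfrac13(3-2\delta)(1-2\delta)\bar b.\nonumber
\end{align}
Five applications of Eq.~(\ref{tri}) give
\begin{align}
(1-2\delta)K_{32111}&=G(1,1)\big[3G(2,4)-3G(4,\delta)+2G(3,3)
-2G(3,1+\delta)\big],\nonumber\\
-\delta K_{22112}&=2K_{32111}-2G(1,2)G(3,1+\delta),\nonumber\\
(1-\delta)K_{22121}&=G(1,2)\big[2G(2,3)-G(3,1+\delta)\big]-K_{32111},\\
2(1-\delta)K_{13121}&=G(1,2)\big[G(2,3)+3G(1,4)-3G(4,\delta)\big]
-K_{32111},\nonumber\\
(1-2\delta)K_{12122}&=K_{22121}-K_{22112}+2K_{13121}
-2G(2,2)G(3,1+\delta).\nonumber
\end{align}
The first of these gives
$K_{32111}=G(1,1)[(1-2\delta)\bar b-(1+\delta)(3-2\delta)b]$. Up to terms of
order $\delta$, the others give
\begin{align}
K_{22112}&=\frac b{12\delta}\Big[1+\frac\delta2
+\Big(\frac{36\zeta_3}5-\frac{113}{20}\Big)\delta^2\Big],&
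K_{22121}&=\frac b{12\delta}\big(1+\delta+2\delta^2\big),\nonumber\\
K_{13121}&=\frac b{12\delta}\big(1+2\delta+3\delta^2\big),&
K_{12122}&=\frac1{48\delta}+\frac{27}{160}-\frac{\zeta_3}{10}\,.
\label{kites}
\end{align}

\section{Sunset frames}
\label{app:sun}

Write the insertion as
$\iota(p)=(r/\delta)(1+r_1\delta+r_2\delta^2)(p^2)^{-\delta}$. Its subtracted
form is $\iota-r/\delta$.

For the indices $422$, $332$ and $233$ we restrict $p_1$. The inner
integrations give the subtracted insertion times the bubble $G(n_2,n_3)$. Only
$G(2,2)$ diverges, and from it we subtract $1/(6\delta)$.

For the indices $242$ we restrict $p_2$. Then
$J_2=\iota(1)\,G(2,2+\delta)$ and $J_1=-(r/\delta)G(2,2)$, and $-J_0$ is the
pole part of $J_1+J_2$.

Equation~(\ref{Pi}) now yields
\begin{align}
S_\iota(422)&=\frac r{12}\Big(\frac32r_1-r_2-\frac{13}9\Big),&
S_\iota(332)&=\frac r4\Big(r_1-\frac{23}{12}\Big),\nonumber\\
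S_\iota(242)&=\frac r{12}\Big(r_2-\frac{13}6r_1+\frac{35}{18}\Big),&
S_\iota(233)&=\frac r4\Big(r_1-\frac{29}{12}\Big).
\end{align}
The values used in the main text are
\begin{equation}
\begin{array}{c|ccc|cccc}
\iota& r& r_1& r_2& S(422)& S(332)& S(242)& S(233)\\\hline
G& 1/6& 5/3& 28/9& -37/1296& -1/96& 13/648& -1/32\\
\sigma& -1/12& 8/3& 52/9& 29/1296& -1/64& -35/2592& -1/192\\
v& 1/2& 2& 4& -11/108& 1/96& &
\end{array}
\end{equation}

\section{Wheel frames}
\label{app:wheel}

The indices of a wheel add up to 12. A 1-loop subdiagram diverges when its
three indices add up to 4. A 2-loop subdiagram diverges when the omitted line
has index 4.

\subsection{Wheels with a line of index 4}

We restrict the momentum of that line. Removing the first rim line from a wheel
leaves the kite $K_{\alpha_3\alpha_2\beta_1\beta_3\beta_2}$.

For $(421|122)$ we have $J_2=K_{12122}$, $J_1=0$ and $J_0=-1/(48\delta)$.
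Hence
\begin{equation}
(421|122)=\frac{133}{1440}-\frac{\zeta_3}{10}\,.
\end{equation}

For $\Pi_{422}$ we have $J_2=K_{22112}+2K_{22121}$. The three triangles have a
total pole $1/(2\delta)$, so that $J_1=-G(2,2)/(2\delta)$ and
$J_0=(3-\delta/2)/(72\delta^2)$. Then
\begin{equation}
J_2+\tfrac32J_1+3J_0=\frac1{72\delta^2}
\Big[3-6\delta+\Big(\frac{36\zeta_3}5-\frac{113}{20}\Big)\delta^2\Big],
\end{equation}
which gives Eq.~(\ref{P422}).

\subsection{Wheels without subdivergences}

We set $d=8$ and expand in spherical harmonics $Y_n$, as in the Gegenbauer
technique~\cite{CKT}. Let $\ell=n+3$ and $m=4-\alpha\in\{1,2,3\}$. For
$m<\mathrm{Re}\,X<\ell+1$, the bubble with a traceless numerator is
\begin{equation}
\int\frac{d^8k'}{\pi^4}\,\frac{Y_n(\hat k')\,|k'|^{n-2X}}{|k-k'|^{2\alpha}}
=\frac{\Gamma(m)}{\Gamma(\alpha)}\,
\frac{Y_n(\hat k)\,|k|^{n-2(X-m)}}{\prod_{j=1}^m(X-j)(\ell-X+j)}\,.
\end{equation}
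A rim line thus lowers $X$ by $m_i=4-\alpha_i$, and a spoke raises it by
$\beta_i$. One turn around the wheel restores $X$. The wheel is the trace of
this operation.

Per unit of $\ln|k|$, the trace equals $2\Pi/\Gamma(4)$. It also equals the
eigenvalue integrated with $dX/(\pi i)$ and summed over the harmonics. There
are $M(\ell)/360$ harmonics of degree $n$, where
$M(\ell)=\ell^2(\ell^2-1)(\ell^2-4)$. It follows that
\begin{equation}
\Pi=\frac\kappa{60}\sum_{\ell\ge3}M(\ell)\,U(\ell),\qquad
U(\ell)=\int\frac{dX}{2\pi i}\prod_{j\in\mathcal M}\frac1{(X-j)(\ell-X+j)},
\qquad \kappa=\prod_{i=1}^3\frac{\Gamma(m_i)}{\Gamma(\alpha_i)}\,.
\label{wheel}
\end{equation}
The contour separates the poles $X=j$ from the poles $X=\ell+j$. The multiset
$\mathcal M$ is the union of $\{1,\ldots,m_1\}$,
$m_1-\beta_1+\{1,\ldots,m_2\}$ and $\beta_3-m_3+\{1,\ldots,m_3\}$.

The function $U$ is unchanged when $\mathcal M$ is shifted or reflected. It
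depends only on the \emph{type} of $\mathcal M$, by which we mean the list of
multiplicities of its consecutive integers. Let $\psi(t)$ be the sum of the
residues of $\mathrm e^{Xt}/\prod_j(X-j)$. Then
\begin{equation}
U(\ell)=(-1)^{|\mathcal M|-1}\int_0^\infty dt\;\mathrm e^{-\ell t}\,
\psi(t)\,\psi(-t)\,.
\end{equation}
For example, type $[3,2]$ has $\psi=t^2/2+2t+3+(t-3)\mathrm e^t$ after a shift.

For all types that we need, the partial fraction decomposition has the form
\begin{equation}
MU=\frac{\mathsf a_3}{\ell^3}+\frac{\mathsf a_1}\ell
+\sum_{j=1}^4\mathsf b_j\Big[\frac1{(\ell-1)^j}-\frac{(-1)^j}{(\ell+1)^j}\Big]
+\mathsf c\Big[\frac1{\ell-2}+\frac1{\ell+2}\Big].
\end{equation}
The sum over $\ell$ converges when $\mathsf a_1+2\mathsf b_1+2\mathsf c=0$, and
it then equals
\begin{equation}
\sum_{\ell\ge3}MU=\Big(\zeta_3-\frac98\Big)\mathsf a_3-\frac32\mathsf a_1
+\frac{97}{1296}\mathsf b_4+\Big(2\zeta_3-\frac{467}{216}\Big)\mathsf b_3
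+\frac{13}{36}\mathsf b_2-\frac{17}6\mathsf b_1-\frac{25}{12}\mathsf c\,.
\end{equation}
Table~\ref{tab:wheel} collects the coefficients. Its first four rows give the
remaining wheels in $X_2$. Its second, third and fifth rows give
Eq.~(\ref{Pbox}).

\begin{table}[h]
\caption{Data for Eq.~(\ref{wheel}). The last row is a difference of two
types.}
\label{tab:wheel}
\begin{tabular}{l|l|c|ccccccc|c}\hline\hline
type & wheels & $\kappa$ & $\mathsf a_3$ & $\mathsf a_1$ & $\mathsf b_4$ &
$\mathsf b_3$ & $\mathsf b_2$ & $\mathsf b_1$ & $\mathsf c$ & $\sum MU$\\\hline
$[3,3]$ & $(222|222)$ & $1$ &
$-48$ & $108$ & $-36$ & $42$ & $18$ & $-54$ & $0$ & $36\zeta_3-42$\\
$[3,2]$ & $(322|122)$, $(322|221)$ & $1/2$ &
$24$ & $-46$ & $0$ & $-18$ & $9$ & $23$ & $0$ & $19-12\zeta_3$\\
$[1,3,1]$ & $(331|122)$, $(322|131)$, $(322|212)$ & $1/2$ &
$24$ & $-22$ & $0$ & $0$ & $6$ & $11$ & $0$ & $24\zeta_3-23$\\
$[2,3,1]$ & $(321|132)$ & $1$ &
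$-24$ & $24$ & $0$ & $9$ & $-3/2$ & $-18$ & $6$ & $19/2-6\zeta_3$\\
$[1,2,2]$ & $(322|311)$, $(322|113)$ & $1/2$ &
$0$ & $-10$ & $0$ & $0$ & $6$ & $-1$ & $6$ & $15/2$\\
$[3,1]-[2,2]$ & $(332|121)-(332|022)$ & $1/4$ &
$-24$ & $14$ & $0$ & $0$ & $6$ & $-7$ & $0$ & $28-24\zeta_3$\\\hline\hline
\end{tabular}
\end{table}

\subsection{Wheels with a divergent triangle}

It remains to evaluate $\Pi_{332}$. All wheels $(332|\beta)$ that we need have
the same logarithmic subdivergence in the loop formed by the spokes. The
difference of any two of them is therefore free of subdivergences, and
Eq.~(\ref{wheel}) applies to it. As a reference we use
$(332|022)=S_G(233)=-1/32$, which is of type $[2,2]$.

The wheel $(332|211)$ is also of type $[2,2]$ and so has the same value. The
wheels $(332|121)$ and $(332|112)$ are of type $[3,1]$. The last row of
Table~\ref{tab:wheel} then gives
\begin{equation}
\Pi_{332}=-\frac3{32}+2\cdot\frac{28-24\zeta_3}{240}
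=\frac{67}{480}-\frac{\zeta_3}5\,,
\end{equation}
as stated in Eq.~(\ref{P332}).

\end{document}
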